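\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,appendix,enumitem}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{axm}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\Do{\Delta^{\circ}}
\DeclareMathOperator{\conv}{conv}

\title{Random Betweenness: Axioms and Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\citet{GP} characterize random expected utility by regularity, extremeness, continuity and linearity. We prove the corresponding theorem for the betweenness preferences of \citet{Chew83} and \citet{Dekel}. Random choice among full-support lotteries is generated by a distribution of continuous betweenness preferences if and only if it satisfies the first three axioms and stochastic betweenness: the probability of choosing a lottery is unchanged when the other options are mixed with it. Ties and any finite number of prizes are allowed, and a version of the theorem covers all lotteries. We then determine exactly what the data reveal. Two distributions are observationally equivalent if and only if they have the same distribution of indifference sets and the same average rate of fanning. When that average is locally Lipschitz, exactly one rationalization has no two types sharing a contour set. Finally, we give a formula for the largest share of expected utility maximizers consistent with the data.
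\end{abstract}

\noindent{\bf Keywords:} random choice, random utility, betweenness, non-expected utility, axiomatization, identification

\section{Introduction}
Two questions can be asked of any random utility model. Which choice frequencies can it generate, and what do those frequencies reveal about the distribution of preferences? For expected utility, \citet{GP} answer both. Four axioms exhaust the implications of the model, and the distribution is unique. Their key axiom, linearity, is a stochastic form of independence, and it is contradicted by choice frequencies that follow the Allais pattern.

The betweenness class is a natural place to look for a theory that permits this pattern. Its indifference sets are flat but need not be parallel, and it contains weighted expected utility \citep{Chew83} and disappointment aversion \citep{Gul}. \citet{Lin20,Lin26} shows that uniqueness fails in this class. It survives under disappointment aversion, and under monotone weighted expected utility it holds with three prizes but not with four. These results leave both general questions unanswered. They do not say which data random betweenness can generate, or what is identified when the distribution is not.

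This paper answers both questions. Our main result is that the characterization of \citet{GP} survives when linearity is weakened to \emph{stochastic betweenness}. Linearity says that mixing a menu with any lottery leaves choice probabilities unchanged. Stochastic betweenness requires this only when the menu is mixed with the lottery being chosen. Nothing has to be added to compensate. This is not evident, because a random utility model must satisfy Block--Marschak inequalities of every order, whereas the axioms contain only the first of them, regularity. The proof recovers a distribution of local utilities at each lottery by replacing that lottery with a tiny round menu. It then assembles these local distributions into a distribution of global preferences.

Our second result describes observational equivalence. A betweenness preference can be viewed as a path of indifference hyperplanes, and the velocity of the path measures how the hyperplanes fan. Random choice identifies the distribution of positions and the average velocity at each position, and nothing more. It follows that the data can always be rationalized by a population in which everyone at a given position fans at the average rate. Under a Lipschitz condition this is the only rationalization in which distinct types share no contour set, a property that random expected utility has automatically.

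Our third result says which subpopulations are compatible with the data. In particular, it gives the sharp lower bound on the share of agents who violate expected utility.

Section 2 presents the model and the axioms. Section 3 states the results and explains the arguments, and Section 4 concludes. Complete proofs are in the appendix.

\paragraph{Literature Review}
Random utility on a finite set is characterized by the inequalities of \citet{BM}, as shown by \citet{Falmagne}; see also \citet{BP} and \citet{Fiorini}. We use Falmagne's theorem as a tool. For lotteries, the theorem of \citet{GP} has been extended to private information \citep{Lu16}, ambiguity \citep{Lu21}, dynamics \citep{FIS} and ties \citep{Piermont}. All of these retain independence for objective lotteries. \citet{Ryan} studies stochastic betweenness for binary choice probabilities, with the different aim of a Fechnerian representation.

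The closest work is \citet{Lin20,Lin26}, whose framework of set-valued random choice we adopt. The appendix of the earlier paper points out three behavioral properties implied by random betweenness. We claim no novelty for the necessity of conditions such as Axioms 1--3 below, which goes back to that paper and to \citet{GP}. The contribution of Theorem \ref{thm:rep} is sufficiency, for which we know of no earlier result. \citet{Lin26} also observes that, for monotone betweenness preferences, binary choices identify the distribution of the normal vector at each lottery. We do not assume that such a distribution exists, but derive it from the axioms. The language of local utilities and fanning is due to \citet{Machina}.

Non-uniqueness in finite settings is studied by \citet{Fishburn} and \citet{Turansick}. \citet{ABL} and \citet{Suleymanov} obtain unique representations by restricting the distribution of preferences. Theorem \ref{thm:id} is in the same spirit. Its description of the data as a flow is a continuous counterpart of the network flows of \citet{Fiorini}. Finally, \citet{Lin20} gives a three-prize example in which uniform random expected utility is also generated by a population without expected utility maximizers. The last part of Theorem \ref{thm:share} generalizes that example.

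\section{The Model}
The set of prizes is $X=\{x_0,\dots,x_N\}$, with $N\geq2$. We write a lottery as the vector $p\in\R^N$ of probabilities of $x_1,\dots,x_N$. Let $\Delta$ be the set of lotteries and $\Do$ its interior, the lotteries with full support. All lotteries are taken from $\Do$ until Proposition \ref{prop:boundary}. A menu is a nonempty finite set of lotteries, and $\D$ is the set of menus.

\begin{definition}
A random choice correspondence (RCC) assigns to each $D\in\D$ a probability distribution $\rho(\cdot,D)$ on the nonempty subsets of $D$.
\end{definition}
The number $\rho(A,D)$ is the probability that $A$ is the set of best options in $D$. For disjoint menus $A$ and $B$, let
$$s(A|B)=\sum_{\emptyset\neq C\subseteq A}\rho(C,A\cup B).$$
This is the probability that the best of $A$ is strictly better than all of $B$. We omit braces around single lotteries. The numbers $s(A|B)$ determine $\rho$ by M\"obius inversion.

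Let $S$ be the unit sphere in $\R^N$. Each $u\in S$ is a normalized nonconstant expected utility function $p\mapsto u\cdot p$. Let $M(u,D)$ be the set of its maximizers in $D$. We call $A$ a \emph{face} of $D$ if $A=M(u,D)$ for some $u\in S$.

\paragraph{Betweenness preferences}
\begin{definition}
A betweenness preference is a complete, transitive and continuous relation $\succsim$ on $\Do$, other than total indifference, such that for all $\alpha\in(0,1)$,
$$p\succ q\Rightarrow p\succ\alpha p+(1-\alpha)q\succ q,\qquad p\sim q\Rightarrow p\sim\alpha p+(1-\alpha)q.$$
\end{definition}
Let $\B$ be the set of betweenness preferences. By the separation argument of \citet{Dekel}, recalled in Lemma \ref{lem:local}, a preference belongs to $\B$ if and only if each $p$ has a \emph{local utility} $u(p)\in S$ such that, for all $q$,
\begin{equation}\label{eq:local}
q\succ p\iff u(p)\cdot(q-p)>0,\qquad p\succ q\iff u(p)\cdot(q-p)<0.
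\end{equation}
Expected utility is the case in which $u(p)$ does not depend on $p$.

A \emph{random betweenness preference} is a countably additive probability measure $\pi$ on $\B$, where $\B$ carries the $\sigma$-algebra generated by the events $\{p\succsim q\}$. It induces the RCC
$$\rho_\pi(A,D)=\pi\{\succsim\ :A\text{ is the set of $\succsim$-best elements of }D\}.$$
We say that $\pi$ \emph{rationalizes} $\rho$ if $\rho=\rho_\pi$.

\paragraph{Axioms}
\begin{axm}[Regularity]
If $D\subseteq E$, $B\subseteq E$ and $B\cap D\neq\emptyset$, then $\rho(B,E)\leq\rho(B\cap D,D)$.
\end{axm}
\begin{axm}[Extremeness]
If $\rho(A,D)>0$, then $A$ is a face of $D$.
\end{axm}
\begin{axm}[Stochastic Betweenness]
If $p\in A\subseteq D$ and $\alpha\in(0,1)$, then
$$\rho(A,D)=\rho\bigl(\alpha A+(1-\alpha)p,\ \alpha D+(1-\alpha)p\bigr).$$
\end{axm}
\begin{axm}[Continuity]
If $A$ and $B$ are disjoint menus, and menus $A_k\to A$ and $B_k\to B$ in the Hausdorff metric, then $\liminf_k s(A_k|B_k)\geq s(A|B)$.
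\end{axm}
Axioms 1, 2 and 4 are set-valued versions of the monotonicity, extremeness and continuity axioms of \citet{GP}. Continuity is an inequality because ties may appear in the limit. \emph{Linearity} is the equation in Axiom 3 imposed for every lottery $p$, whether or not it belongs to $A$.

\section{The Results}
We start with the representation theorem.

\begin{thm}\label{thm:rep}
For a random choice correspondence $\rho$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\rho$ satisfies Regularity, Extremeness, Stochastic Betweenness and Continuity.
\item There are probability measures $(\nu_p)_{p\in\Do}$ on $S$ such that
$$\rho(A,D)=\nu_p\{u:M(u,D)=A\}\quad\text{whenever }p\in A\subseteq D.$$
\item $\rho$ is rationalized by a random betweenness preference.
\end{enumerate}
The measures in (ii) are unique, and $\nu_p$ is the distribution of $u(p)$ under every rationalization.
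\end{thm}
\begin{proof}[Sketch of Proof]
Fix $p$, and let $E$ be a menu of many points on a tiny sphere around $p$. Each face of $E$ has an almost unique normal vector, so choice from $E$ defines a distribution on $S$. Now add a menu $F$ that does not contain $p$. A face of $E$ whose normal vector favors some point of $F$ loses all its probability, by Extremeness. A face whose normal vector favors $p$ over all of $F$ loses none, because Stochastic Betweenness lets us shrink $F$ into the convex hull of $E$. As $E$ collapses to $p$, we obtain a measure $\nu_p$ that gives the probability of choosing $p$ against $F$.

This formula implies all the Block--Marschak inequalities. Falmagne's theorem then yields a random ranking of a countable dense set of lotteries. Its lower contour sets are almost surely half-spaces, and transitivity prevents their boundaries from crossing. Such a ranking determines a member of $\B$. The appendix gives the details and treats ties.
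\end{proof}

Condition (ii) says that the probability of choosing $p$ is computed as under random expected utility, with a distribution that may depend on $p$. No further link between these distributions is assumed, beyond the fact that they describe one RCC.

Familiar restrictions can be added one at a time. Under Linearity, the uniqueness of $\nu_p$ gives $\nu_p=\nu_{\alpha p+(1-\alpha)q}$ for all $p$, $q$ and $\alpha\in(0,1)$. Hence $\nu_p$ is constant, and we recover the theorem of \citet{GP} with ties allowed. With monetary prizes, suppose that $s(q|p)=0$ whenever $p$ first-order stochastically dominates $q$. Applying this to a countable dense set of such pairs shows that every rationalization is concentrated on preferences that weakly respect dominance. Continuity cannot be dropped from the theorem, as a lexicographic expected utility order satisfies the other three axioms.

We turn to identification. It is convenient to put all preferences on a common utility scale, following \citet{Neuefeind}. Fix a probability measure $\lambda$ whose density $g$ is smooth on $\R^N$, positive on $\Do$ and zero elsewhere. For $\succsim\ \in\B$, let
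$$V(p)=\lambda\{q:p\succ q\}.$$
This is a continuous representation of $\succsim$ with range $(0,1)$. Let $\gamma(t)\in S$ be the local utility on the indifference set $\{V=t\}$. The pair $(\gamma(t),t)$ determines that indifference set. Lemma \ref{lem:path} shows that the path $\gamma$ is locally Lipschitz and determines the preference. Its derivative $\gamma'(t)$ is the rate at which the indifference sets fan.

Draw a preference from $\pi$ and, independently, a level $t$ uniformly from $(0,1)$. Define
$$m_\pi=\text{the distribution of }(\gamma(t),t),\qquad b_\pi(u,t)=\E\bigl[\gamma'(t)\,\big|\,\gamma(t)=u,\ t\bigr].$$
Thus $m_\pi$ is the distribution of indifference sets, and $b_\pi$ is the average fanning among those who share a given one. Call $\pi$ \emph{separated} if it is concentrated on a measurable set of preferences no two of which have a strict lower contour set in common. Every random expected utility is separated.

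\begin{thm}\label{thm:id}
Let $\pi$ rationalize $\rho$, and write $m=m_\pi$ and $b=b_\pi$.
\begin{enumerate}[label=(\roman*)]
\item A random betweenness preference $\pi'$ rationalizes $\rho$ if and only if $m_{\pi'}=m$ and $b_{\pi'}=b$ $m$-almost everywhere.
\item There is a rationalization of $\rho$ under which, almost surely, $\gamma'(t)=b(\gamma(t),t)$ for almost every $t$.
\item If $b$ has a locally Lipschitz version on $S\times(0,1)$, then $\rho$ has exactly one separated rationalization.
\end{enumerate}
\end{thm}
\begin{proof}[Sketch of Proof]
Draw $p$ from $\lambda$ and $u$ from $\nu_p$. The hyperplane through $p$ with normal $u$ has distribution $m$. Given that hyperplane, the density of $p$ on it is $g$ times an affine function with slope $-b$. So $(\nu_p)$ and $(m,b)$ determine each other. For (ii), the pair $(m,b)$ solves a continuity equation, and any such solution is a mixture of integral curves of $b$. These curves are preferences because the condition that indifference sets do not cross is convex in $\gamma'$. Part (iii) follows from uniqueness for differential equations.
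\end{proof}

Part (i) accounts for every failure of uniqueness within the betweenness class. In the first counterexample of \citet{Lin26}, two paths meet and exchange their continuations, which changes neither $m$ nor $b$. Part (ii) shows that convex restrictions on fanning aggregate exactly. With three prizes, for instance, $S$ is a circle, and the fanning-out hypothesis of \citet{Machina} is a sign restriction on $\gamma'$. The data are consistent with \emph{every} agent fanning out if and only if $b$ has that sign almost everywhere.

The next result asks which subpopulations may be present. For a finite measure $\mu$ on $\B$, let $\mu_p$ be its image under the local utility $u(p)$. Let $\underline\nu$ be the largest measure on $S$ such that $\underline\nu\leq\nu_p$ for all $p$.

\begin{thm}\label{thm:share}
Let $\rho$ satisfy Axioms 1--4.
\begin{enumerate}[label=(\roman*)]
\item A finite measure $\mu$ on $\B$ satisfies $\mu\leq\pi$ for some rationalization $\pi$ if and only if $\mu_p\leq\nu_p$ for every $p$.
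\item The largest probability that a rationalization assigns to expected utility preferences is $\underline\nu(S)$.
\item If $\underline\nu$ has a lower semicontinuous density on $S$, the possible values of that probability are exactly the numbers in $[0,\underline\nu(S)]$.
\end{enumerate}
\end{thm}
Thus $1-\underline\nu(S)$ is the smallest share of the population that must violate independence. In the other direction, data generated by random expected utility with a continuous density can always be generated by a population in which nobody maximizes expected utility.

Finally, we admit lotteries on the boundary of $\Delta$, such as sure prizes. The axioms are now read on all menus in $\Delta$. We use the following form of Regularity, which holds in every random utility model. \emph{Strong Regularity} requires, for $\emptyset\neq A\subseteq D\subseteq E$,
$$\rho(A,D)\geq\sum_{B\subseteq E:\ B\cap D=A}\rho(B,E).$$

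\begin{prop}\label{prop:boundary}
An RCC on the menus in $\Delta$ satisfies Strong Regularity and Axioms 2--4 if and only if it is generated by maximizing a random function $V:\Delta\to\R$ such that
\begin{enumerate}[label=(\roman*)]
\item the restriction of $V$ to $\Do$ represents a member of $\B$, and
\item for each $p,q\in\Delta$ and $\alpha\in(0,1)$, with probability one $V$ is continuous at $p$ and satisfies the betweenness conditions for $p$, $q$ and $\alpha$.
\end{enumerate}
\end{prop}
One cannot strengthen (ii) to continuity on all of $\Delta$. Take three prizes, and let $z$ be uniform on a short segment inside one edge of the triangle. For the agent of type $z$, the indifference lines in a fixed range of directions radiate from $z$, filling a wedge. Outside the wedge they are parallel to its sides. This population satisfies (i) and (ii). Choose interior lotteries $p$ and $q$ that lie in every agent's wedge, with $p\succ q$ for every agent. Under any rationalization, the indifference lines through $p$ and $q$ meet the edge at two points, each distributed as $z$. These points are ordered in a fixed direction, because the lines cannot cross inside the triangle. So they coincide almost surely, and the preference is discontinuous there.

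\section{Concluding Remarks}
The step from independence to betweenness changes a single axiom, both for deterministic choice and, by Theorem \ref{thm:rep}, for random choice. What it costs is uniqueness, and Theorem \ref{thm:id} measures the cost exactly: individual fanning is replaced by its conditional average.

We have not axiomatized random weighted expected utility or random disappointment aversion. These models tie together the fanning at different utility levels, so averaging need not preserve them. Theorem \ref{thm:id} turns their characterization into the problem of deciding when a given pair $(m,b)$ is a mixture of paths of a prescribed shape. Preferences with curved indifference sets also lie outside our analysis.

\appendix
\appendixpage
\section{Proofs}
\subsection{Local utilities}
\begin{lem}\label{lem:local}
A complete and transitive relation on $\Do$ belongs to $\B$ if and only if each $p$ has some $u(p)\in S$ satisfying \eqref{eq:local}.
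\end{lem}
\begin{proof}
Let $\succsim\ \in\B$. The sets $U=\{q:q\succ p\}$ and $L=\{q:p\succ q\}$ are open and convex, and at least one is nonempty. Extending a segment from a point of one of them slightly beyond $p$ gives a point of the other, by betweenness. So both are nonempty, and they lie on opposite open sides of some hyperplane. Each $r\sim p$ is in the closure of both, again by betweenness, and hence lies on that hyperplane. This gives \eqref{eq:local}.

Conversely, \eqref{eq:local} implies that weak contour sets are closed and that indifference is not total. Applying it at $p$ and at $q$ gives betweenness.
\end{proof}
We repeatedly use the following fact: if two open half-spaces have nested intersections with $\Do$, and their boundaries share a point of $\Do$, then they are equal.

\subsection{Proof of Theorem \ref{thm:rep}}
Suppose (iii) holds. If $p\in A$, then \eqref{eq:local} shows that $A$ is the set of best elements of $D$ exactly when $A=M(u(p),D)$. So (ii) holds with $\nu_p$ the distribution of $u(p)$. Axioms 1--3 are immediate from (ii). Axiom 4 follows from continuity of the preferences and Fatou's lemma.

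For uniqueness in (ii), fix $p$ and a countable dense set $Q\subseteq\Do\setminus\{p\}$. The sets
\begin{equation}\label{eq:cones}
\{u\in S:u\cdot p>u\cdot q\text{ for all }q\in F\},\qquad F\subseteq Q\text{ a menu},
\end{equation}
form a countable family that is closed under intersection and separates the points of $S$. They therefore determine a Borel probability measure, and their $\nu_p$-measures are the numbers $s(p|F)$.

It remains to derive (iii) from (i), which takes Steps 1--4, and from (ii), which is Step 5. For $p\neq q$, let $\tau(p,q)=\rho(\{p,q\},\{p,q\})$ be the probability of a tie.

\paragraph{Step 1: Consequences of Axioms 1--3.}\ 

(a) \emph{If $D\subseteq E\subseteq\conv D$, then $\rho(M(u,E),E)=\rho(M(u,D),D)$ for every $u\in S$.} The map $B\mapsto B\cap D$ is a bijection from the faces of $E$ to the faces of $D$. Regularity gives $\rho(B,E)\leq\rho(B\cap D,D)$. By Extremeness both sides sum to one over faces, so equality holds.

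(b) \emph{Let $A$ be a face of $D$, let $p\in A$, and let $F$ be a menu. Suppose that $u\cdot z<u\cdot p$ whenever $z\in F$ and $p\in M(u,D)$. Then $\rho(A,D\cup F)=\rho(A,D)$.} By Farkas' lemma, $F-p$ lies in the convex cone generated by $D-p$. Hence $D'=\alpha(D\cup F)+(1-\alpha)p$ lies in $\conv D$ for small $\alpha>0$. Write $A=M(u,D)$, so that also $A=M(u,D\cup F)$. Stochastic Betweenness, Regularity and (a) give, in turn,
$$\rho(A,D\cup F)=\rho(M(u,D'),D')\geq\rho(M(u,D\cup D'),D\cup D')=\rho(A,D).$$
The reverse inequality is Regularity.

(c) \emph{If $B$ lies in the interior of $\conv B'$ and $A$ is disjoint from $B\cup B'$, then $s(A|B')\leq s(A|B)$.} No point of $B$ belongs to a face of $A\cup B\cup B'$. By (a) and Regularity, each nonempty $C\subseteq A$ satisfies $\rho(C,A\cup B')=\rho(C,A\cup B\cup B')\leq\rho(C,A\cup B)$.

(d) \emph{If $p$ lies strictly between $q'$ and $q$, then $s(p|q)=s(q'|p)$ and $s(q|p)=s(p|q')$.} By Stochastic Betweenness, moving $y$ toward $x$ changes neither $s(x|y)$ nor $\tau(x,y)$, and therefore does not change $s(y|x)$. Start from the pair $\{q',q\}$ and move either point to $p$.

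\paragraph{Step 2: Construction of $\nu_p$.}
Assume (i) and fix $p$. Let $Y_k\subseteq S$ be finite sets whose Hausdorff distance $\delta_k$ from $S$ tends to zero. For large $k$, the set $E_k=p+Y_k/k$ is a menu with $p$ in the interior of its convex hull. If $p+y/k\in M(u,E_k)$, then $y$ is a point of $Y_k$ nearest to $u$, so $|u-y|\leq\delta_k$. For each face $A$ of $E_k$, choose $u_A$ with $A=M(u_A,E_k)$. Then
\begin{equation}\label{eq:near}
|u-u_A|\leq2\delta_k\quad\text{whenever }M(u,E_k)\cap A\neq\emptyset.
\end{equation}
Let $\nu^k$ put mass $\rho(A,E_k)$ at $u_A$ for each face $A$. Passing to a subsequence, $\nu^k$ converges weakly to a probability measure $\nu_p$.

Call $q\neq p$ \emph{$p$-generic} if $\nu_p\{u:u\cdot q=u\cdot p\}=0$. By Fubini's theorem, Lebesgue-almost every $q$ is $p$-generic. We claim that
\begin{gather}
q\text{ is $p$-generic if and only if }\tau(p,q)=0,\label{eq:generic}\\
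s(p|F)=\nu_p\{u:u\cdot p>u\cdot q\ \ \forall q\in F\}\quad\text{if all points of $F$ are $p$-generic.}\label{eq:star}
\end{gather}

Let $F$ be a menu of $p$-generic points, and put $\phi(u)=\max_{z\in F}u\cdot(z-p)$. Then $\nu_p\{\phi=0\}=0$. Fix $\eta>0$. A face of $E_k\cup F$ that meets $E_k$ does so in a face $A$ of $E_k$. By \eqref{eq:near}, the following hold for all large $k$, simultaneously for all $A$.
\begin{itemize}
\item If $\phi(u_A)<-\eta$, the only face of $E_k\cup F$ meeting $E_k$ in $A$ is $A$ itself. By (b), its probability is $\rho(A,E_k)$.
\item If $\phi(u_A)>\eta$, no face of $E_k\cup F$ meets $E_k$ in $A$.
\item In the remaining case there are at most $2^{|F|}$ such faces. By Regularity, each has probability at most $\rho(A,E_k)$.
\end{itemize}
Therefore
$$\nu^k\{\phi<-\eta\}\leq s(E_k|F)\leq1-s(F|E_k)\leq\nu^k\{\phi<-\eta\}+2^{|F|}\nu^k\{|\phi|\leq\eta\}.$$
Letting $k\to\infty$ and then $\eta\to0$ gives $s(E_k|F)\to\nu_p\{\phi<0\}$ and $s(F|E_k)\to\nu_p\{\phi>0\}$. Continuity bounds $s(p|F)$ and $s(F|p)$ above by these limits, and (c) gives $s(F|E_k)\leq s(F|p)$. Thus
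\begin{equation}\label{eq:half}
s(p|F)\leq\nu_p\{\phi<0\},\qquad s(F|p)=\nu_p\{\phi>0\}.
\end{equation}

Take any $q\neq p$, and choose $q'$ as in (d). If $q$ is $p$-generic, so is $q'$. Then (d) and \eqref{eq:half} give $s(p|q)+s(q|p)=s(q'|p)+s(q|p)=1$, so $\tau(p,q)=0$.

For arbitrary $q\neq p$, take menus $F_j\to\{q\}$ of $p$-generic points with $q\in\conv F_j$. Continuity and \eqref{eq:half} give
$$s(p|q)\leq\liminf_js(p|F_j)\leq\nu_p\{u:u\cdot q<u\cdot p\}.$$
The same bound for $q'$, together with (d), gives $s(q|p)\leq\nu_p\{u:u\cdot q>u\cdot p\}$. So $\tau(p,q)\geq\nu_p\{u:u\cdot q=u\cdot p\}$, which completes the proof of \eqref{eq:generic}.

Finally, if all points of $F$ are $p$-generic, Regularity shows that $p$ is never chosen from $F\cup\{p\}$ together with another point. Hence $s(p|F)=1-s(F|p)$, and \eqref{eq:star} follows from \eqref{eq:half}.

\paragraph{Step 3: Construction of $\pi$.}
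This step uses only \eqref{eq:generic}, \eqref{eq:star} and Regularity. By \eqref{eq:generic}, genericity is symmetric. Choosing points one at a time outside null sets, we obtain a countable dense set $Q\subseteq\Do$ in which all pairs are generic. By Regularity, choice from menus in $Q$ is single-valued.

Falmagne's theorem \citep{Falmagne} states that single-valued random choice on the subsets of a finite set $T$ is generated by a distribution over strict rankings of $T$ if and only if
$$\sum_{B:\ A\subseteq B\subseteq T}(-1)^{|B\setminus A|}\rho(\{p\},B)\geq0\quad\text{for all }p\in A\subseteq T.$$
Let $T\subseteq Q$ be finite, and put $L(p,u)=\{q\in Q:u\cdot q<u\cdot p\}$. By \eqref{eq:star} and inclusion--exclusion, the sum equals $\nu_p\{u:L(p,u)\cap T=A\setminus\{p\}\}$, which is nonnegative. So the theorem applies to every such $T$. The strict rankings of $Q$ form a compact metrizable space in the product topology. Extending the finite rankings arbitrarily and taking a weak limit as $T$ increases to $Q$, we obtain a random strict ranking $\rhd$ of $Q$ that generates $\rho$ on all menus in $Q$.

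Fix $p\in Q$. The random set $\{q:p\rhd q\}$ has the same distribution as $L(p,u)$ under $\nu_p$, because the two contain any given finite set with the same probability. Consider the sets $L\subseteq Q\setminus\{p\}$ for which some $u\in S$ satisfies $u\cdot q\leq u\cdot p$ on $L$ and $u\cdot q\geq u\cdot p$ on $Q\setminus L$. They form a closed family containing every $L(p,u)$. The vector $u$ is unique, by density of $Q$, and so depends continuously on $L$. It follows that, almost surely, the lower contour set of every $p\in Q$ has such a vector $u_p$. Moreover $u_p$ has distribution $\nu_p$.

Fix a ranking with this property, and let $H_p=\{z\in\Do:u_p\cdot z<u_p\cdot p\}$. Suppose $p\rhd q$. Each $r\in Q\cap H_q$ satisfies $q\rhd r$, hence $p\rhd r$, hence $u_p\cdot r\leq u_p\cdot p$. Since $H_q$ is open and $Q$ is dense, $H_q\subseteq H_p$. Thus the sets $H_p$ are totally ordered by inclusion.

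For any $z\in\Do$, take $p_n\in Q$ with $p_n\to z$ and with $u_{p_n}$ converging to some $u(z)$. Put $H_z=\{y\in\Do:u(z)\cdot y<u(z)\cdot z\}$. Any two sets obtained in this way are nested, because one of the two inclusions holds along a subsequence and passes to the limit. Nested half-spaces with a common boundary point in $\Do$ are equal. Hence $u(z)$ does not depend on the sequence, and $u(p)=u_p$ on $Q$.

Define $z\succsim y$ if $H_z\supseteq H_y$. This relation is complete and transitive. If $u(z)\cdot y<u(z)\cdot z$, then $y\in H_z\setminus H_y$, so $z\succ y$. If equality holds, then $H_y=H_z$. If $u(z)\cdot y>u(z)\cdot z$, then $H_y$ contains points near $y$ that are not in $H_z$, so $y\succ z$. Thus \eqref{eq:local} holds and $\succsim\ \in\B$.

Each $u(z)$ is a limit of continuous functions of $\rhd$, so $\succsim$ is a measurable function of $\rhd$. Let $\pi$ be its distribution. Under $\pi$, the local utility $u(p)$ has distribution $\nu_p$ for every $p\in Q$. By \eqref{eq:star}, $\rho_\pi$ and $\rho$ agree on all menus in $Q$.

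\paragraph{Step 4: (i) implies (iii).}
Let $s_\pi$ be the function $s$ associated with $\rho_\pi$, and fix disjoint menus $A$ and $B$. Choose menus $B_k\to B$ in $Q$, disjoint from $A$, with $B$ in the interior of $\conv B_k$. By \eqref{eq:local}, every member of $\B$ strictly prefers its best element of $B_k$ to all of $B$. Choose menus $A_j\to A$ in $Q$. Continuity and Step 3 give
$$s(A|B_k)\leq\liminf_js_\pi(A_j|B_k)\leq\pi\{\text{best of }A\succsim\text{best of }B_k\}\leq s_\pi(A|B).$$
Using Continuity once more, we obtain $s(A|B)\leq s_\pi(A|B)$. This holds for all disjoint $A$ and $B$.

Now choose $B_k\to B$ with $B$ again in the interior of $\conv B_k$, but with every point of $B_k$ being $a$-generic for every $a\in A$. By \eqref{eq:generic} and Regularity, no set chosen from $A\cup B_k$ meets both $A$ and $B_k$. By (c) and the inequality just proved,
$$s(A|B)\geq s(A|B_k)=1-s(B_k|A)\geq1-s_\pi(B_k|A)\geq s_\pi(A|B_k).$$
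Since $\rho_\pi$ satisfies Continuity, $s(A|B)\geq s_\pi(A|B)$. Hence $\rho=\rho_\pi$.

\paragraph{Step 5: (ii) implies (iii).}
Condition (ii) directly implies \eqref{eq:generic}, \eqref{eq:star} and Regularity, so Step 3 provides $Q$ and $\pi$. By (ii), $\rho(A,D)=\rho_\pi(A,D)$ whenever $A$ meets $Q$. Taking complements, $s(p|F)=s_\pi(p|F)$ for every $p\notin Q$ and every menu $F\subseteq Q$. Thus $\nu_p$ and the distribution of $u(p)$ agree on the sets \eqref{eq:cones}, and so they are equal. This holds for $p\in Q$ as well, and therefore $\rho=\rho_\pi$.\qed

\subsection{Proof of Theorem \ref{thm:id}}
For $u\in S$ and $t\in(0,1)$, define $c(u,t)$ by $\lambda\{p:u\cdot p<c(u,t)\}=t$. By the implicit function theorem, $c$ is smooth and $\partial_tc>0$. Put
$$H(u,t)=\{p\in\Do:u\cdot p<c(u,t)\},\qquad h(u,t)=\{p\in\Do:u\cdot p=c(u,t)\}.$$
For $\xi\perp u$, let
$$\kappa_{u,t}(\xi,p)=\partial_tc(u,t)+\xi\cdot\bigl(\nabla_uc(u,t)-p\bigr),$$
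where $\nabla_u$ is the gradient along $S$. This is the speed at which the hyperplane sweeps across $p$ when its normal moves with velocity $\xi$. Let $K(u,t)$ be the closed convex set of all $\xi\perp u$ such that $\kappa_{u,t}(\xi,p)\geq0$ for every $p\in h(u,t)$.

\begin{lem}\label{lem:path}
The map from preferences to paths is a bijection from $\B$ onto the locally Lipschitz paths $\gamma:(0,1)\to S$ with $\gamma'(t)\in K(\gamma(t),t)$ for almost every $t$. On each compact subinterval, the Lipschitz constant is uniform over $\B$.
\end{lem}
\begin{proof}
For a path $\gamma$ and a lottery $p$, put $f_p(t)=c(\gamma(t),t)-\gamma(t)\cdot p$. Where $\gamma$ is differentiable, $f_p'(t)=\kappa_{\gamma(t),t}(\gamma'(t),p)$.

Let $\gamma$ come from a preference. Then $\{V<t\}=H(\gamma(t),t)$, so $\gamma$ determines the preference. Fix $\delta>0$ and a compact convex set $C\subseteq\Do$ with $\lambda(C)>1-\delta$. Every $h(u,t)$ with $t\in[\delta,1-\delta]$ meets $C$. Choose $r>0$ such that $g$ is bounded away from zero on the $r$-neighborhood of $C$. For $\delta\leq t<t'\leq1-\delta$ and $p\in C\cap h(\gamma(t),t)$, the wedge
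$$\{q:|q-p|<r,\ \gamma(t')\cdot(q-p)<0<\gamma(t)\cdot(q-p)\}$$
lies in $\{t<V<t'\}$, which has measure $t'-t$. The measure of the wedge is at least a positive constant times $|\gamma(t')-\gamma(t)|$. This proves the Lipschitz bound. Also, $f_p(t)$ has the sign of $t-V(p)$. So $f_p'(t)\geq0$ for $p\in h(\gamma(t),t)$, which says that $\gamma'(t)\in K(\gamma(t),t)$.

Conversely, let $\gamma$ be a path as in the statement. If $|f_p(t)|$ is less than the distance from $p$ to the boundary of $\Delta$, then $\bar p=p+f_p(t)\gamma(t)$ belongs to $h(\gamma(t),t)$. For almost every such $t$ we have $f_p'(t)=\kappa_{\gamma(t),t}(\gamma'(t),\bar p)\geq0$, since $\gamma'\perp\gamma$. Thus $f_p$ is nondecreasing whenever it is near zero, and once positive it stays positive. So the sets $H(\gamma(t),t)$ increase with $t$.

A closed half-space containing $p$ contains half of a fixed ball around $p$, so its measure is bounded away from zero. Hence $f_p$ is negative near $0$ and positive near $1$. It has only one zero, since distinct nested half-spaces share no boundary point in $\Do$. Call the zero $V(p)$. The preference represented by $V$ satisfies \eqref{eq:local} and has path $\gamma$.
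\end{proof}
The paths form a compact set under locally uniform convergence, since nestedness is preserved in the limit. Its Borel $\sigma$-algebra is the one on $\B$, because $\gamma$ and $(u(p))_{p}$ are measurable functions of each other. Moreover $u(p)=\gamma(V(p))$ is continuous in $p$, so $\nu_p$ is weakly continuous in $p$. We may choose $b$ Borel and locally bounded. By convexity, $b(u,t)\in K(u,t)$ for $m$-almost every $(u,t)$.

\paragraph{Part (i).}
Let $\psi$ be smooth, and let $\sigma$ denote surface measure on hyperplanes. For a single preference, the function $t\mapsto\int_{\{V<t\}}\psi\,d\lambda$ is the composition of the path $(\gamma(t),t)$ with the smooth function $(u,t)\mapsto\int_{H(u,t)}\psi\,d\lambda$. It is therefore locally Lipschitz, with derivative
$$\int_{h(\gamma(t),t)}\psi(p)\,\kappa_{\gamma(t),t}(\gamma'(t),p)\,g(p)\,d\sigma(p).$$
This derivative is the density of the image of the measure $\psi\lambda$ under $V$.

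Put $\theta(u,p)=\lambda\{q:u\cdot q<u\cdot p\}$, so that $V(p)=\theta(u(p),p)$. Let $\varphi$ be a bounded Borel function with compact support in $S\times(0,1)$. Integrate $\varphi(\gamma(t),t)$ against the density above, and then take the expectation under $\pi$. Because $\kappa$ is affine in $\xi$, we get
\begin{multline*}
\iint\varphi(u,\theta(u,p))\,\psi(p)\,\nu_p(du)\,\lambda(dp)\\
=\int\varphi(u,t)\int_{h(u,t)}\psi(p)\,\kappa_{u,t}(b(u,t),p)\,g(p)\,d\sigma(p)\ m(du,dt).
\end{multline*}
For $\psi=1$ the inner integral equals one. The identity thus says the following. If $p$ is drawn from $\lambda$ and $u$ from $\nu_p$, then $(u,\theta(u,p))$ has distribution $m$. Given its value $(u,t)$, the lottery $p$ has density $\kappa_{u,t}(b(u,t),\cdot)\,g$ on $h(u,t)$.

The affine function $\kappa_{u,t}(b,\cdot)$ has gradient $-b$ along the hyperplane. So the family $(\nu_p)$ determines $m$, and determines $b$ almost everywhere. Conversely, $(m,b)$ determines the joint distribution of $(p,u)$. It therefore determines $\nu_p$ for almost every $p$, and by continuity for every $p$. By Theorem \ref{thm:rep}, $(\nu_p)$ and $\rho$ determine each other.

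\paragraph{Part (ii).}
Let $m_t$ be the distribution of $\gamma(t)$ under $\pi$. It is weakly continuous in $t$. For smooth $f$ on $\R^N$ and $t<t'$,
$$\int f\,dm_{t'}-\int f\,dm_t=\E\int_t^{t'}\nabla f(\gamma(r))\cdot\gamma'(r)\,dr=\int_t^{t'}\!\!\int\nabla f\cdot b(\cdot,r)\,dm_r\,dr.$$
We use the superposition principle \citep[Theorem 8.2.1]{AGS}. Suppose that a weakly continuous family of probability measures $(m_t)$ on $\R^N$ satisfies this continuity equation on a compact interval, for a bounded Borel field $b$. The principle states that there is then a random absolutely continuous path with marginals $m_t$ that solves $\gamma'(t)=b(\gamma(t),t)$ almost everywhere.

Extend $b$ by zero off $S$. Apply the principle on consecutive compact intervals that exhaust $(0,1)$, and join the pieces, conditionally independently given their endpoints. The resulting paths lie in $S$, since the marginals do and the paths are continuous. They are locally Lipschitz. By Fubini's theorem, almost surely $\gamma'(t)\in K(\gamma(t),t)$ for almost every $t$. By Lemma \ref{lem:path}, they define a random betweenness preference. It has the same $m$ and $b$ as $\pi$, so it rationalizes $\rho$ by part (i).

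\paragraph{Part (iii).}
Use the locally Lipschitz version of $b$. Two preferences share a strict lower contour set exactly when their paths agree at some $t$. Two solutions of $\gamma'=b(\gamma,t)$ that agree at some $t$ are equal, by Gronwall's inequality. So the rationalization in part (ii) is separated.

Let $\pi'$ be any separated rationalization, concentrated on a Borel set $\mathcal P$ of paths that never meet. The map $(\gamma,t)\mapsto(\gamma(t),t)$ is Borel and injective on $\mathcal P\times(0,1)$. By the Lusin--Souslin theorem, it has a Borel inverse on its image. Thus $\gamma'(t)$ is a Borel function of $(\gamma(t),t)$ and equals its conditional expectation, which is $b$ by part (i). So $\pi'$ is concentrated on solutions of $\gamma'=b(\gamma,t)$. Each solution is determined by $\gamma(1/2)$, whose distribution $m_{1/2}$ is determined by $m$ through continuity in $t$. Hence $\pi'$ is unique.\qed

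\subsection{Proof of Theorem \ref{thm:share}}
(i) If $\mu\leq\pi$, then $\mu_p\leq\nu_p$ for all $p$. Conversely, suppose these inequalities hold, and let $a=\mu(\B)\leq1$. If $a=1$, then $\mu_p=\nu_p$ for all $p$, and $\mu$ rationalizes $\rho$. If $a<1$, define $\rho_\mu$ by the same formula as $\rho_\pi$, and put
$$\rho'=\frac{\rho-\rho_\mu}{1-a},\qquad\nu_p'=\frac{\nu_p-\mu_p}{1-a}.$$
Each $\nu'_p$ is a probability measure, and $\rho'(A,D)=\nu'_p\{u:M(u,D)=A\}$ for $p\in A$. So $\rho'$ is nonnegative. It sums to one on each menu, and is therefore an RCC satisfying condition (ii) of Theorem \ref{thm:rep}. If $\pi'$ rationalizes $\rho'$, then $\mu+(1-a)\pi'$ rationalizes $\rho$.

(ii) Identify expected utility preferences with points of $S$. A measure $\mu$ on them has $\mu_p=\mu$ for every $p$. By part (i), it is dominated by some rationalization if and only if $\mu\leq\underline\nu$.

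(iii) Assume $\underline\nu(S)>0$, as otherwise there is nothing to prove. Take a rationalization whose expected utility part is $\underline\nu$. The set of rationalizations is convex. So it suffices to replace this part by an observationally equivalent population in which almost no path is constant.

Let $f$ be the density of $\underline\nu$. Draw $(u,a)$ uniformly from $\{(u,a):0<a<f(u)\}$, and draw a sign $\pm$ independently with equal probabilities. Rotating the first two coordinates of $u$ traces out a circle, almost surely nondegenerate. Let $I$ be the connected component containing $u$ of the intersection of that circle with the open set $\{f>a\}$. Given $a$ and $I$, the point $u$ is uniform on $I$.

Let $\gamma(t)=u$ for $t\leq1/3$. For $t\in[1/3,2/3]$, let $\gamma$ move along $I$ at angular speed $\epsilon$, starting in the direction given by the sign and reversing at any endpoint of $I$. After that, keep $\gamma$ constant. Since $\partial_tc$ is bounded away from zero on $S\times[1/3,2/3]$, a small enough $\epsilon>0$ ensures that $\gamma'(t)\in K(\gamma(t),t)$ almost everywhere. These paths are therefore members of $\B$, and they are not constant.

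The motion preserves the uniform distribution of position and direction on $I\times\{+,-\}$. Hence $\gamma(t)$ has distribution $\underline\nu/\underline\nu(S)$ at every $t$, and the average velocity at each position is zero. The expected utility population has the same $m$ and $b$, so Theorem \ref{thm:id}(i) completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:boundary}}
\paragraph{Necessity.}
Strong Regularity holds for any random utility. Stochastic Betweenness follows from (ii), and Continuity follows from (ii) and Fatou's lemma.

For Extremeness, let $A\subseteq D$ fail to be a face. If $A=D$, then $\conv D$ has nonempty interior. On the event that $A$ is the optimal set, $V$ is almost surely constant on the rational mixtures of $D$, which contradicts (i). If $A\neq D$, the barycenter of $A$ is also a mixture of $D$ with positive weight outside $A$. Otherwise the smallest face of $\conv D$ containing the barycenter would meet $D$ exactly in $A$. On the event that $A$ is optimal, finitely many applications of (ii) show that the value of the barycenter is both equal to and less than $\max_DV$. In either case the event is null.

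\paragraph{Sufficiency.}
By Theorem \ref{thm:rep}, some $\pi$ rationalizes the restriction of $\rho$ to $\Do$. For a preference with path $\gamma$, put $\ell_t(p)=\gamma(t)\cdot p-c(\gamma(t),t)$ for $p\in\Delta$. The sets $\{\ell_t\leq0\}$ increase with $t$, and the sets $\{\ell_t\geq0\}$ decrease. Since $\ell_t(p)$ is continuous in $t$, there are numbers $0\leq V_-(p)\leq V_+(p)\leq1$ such that $\ell_t(p)$ is positive for $t<V_-(p)$, negative for $t>V_+(p)$, and zero otherwise. The function $V_-$ is lower semicontinuous, $V_+$ is upper semicontinuous, and both equal $V$ on $\Do$. Extend $V$ to $\Delta$ by $V=V_+$.

If $A$ contains an interior lottery $q$, then mixing $D$ with $q$ makes the whole menu interior. By Stochastic Betweenness,
\begin{equation}\label{eq:interior}
\rho(A,D)=\pi\{M(u(q),D)=A\}\quad\text{whenever }q\in A\cap\Do.
\end{equation}

Fix a boundary lottery $p$ and distinct interior lotteries $q$ and $q'$. Let $E=\{p,q,q'\}$ and write $V_\pm=V_\pm(p)$. By \eqref{eq:interior} and taking complements,
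\begin{gather*}
s(p|q)=\pi\{V(q)<V_-\},\qquad\rho(\{p\},E)=\pi\{V(q)<V_-,\ V(q')<V_-\},\\
\rho(\{p,q'\},E)=\pi\{V(q)<V(q'),\ V_-\leq V(q')\leq V_+\}.
\end{gather*}
Strong Regularity gives $s(p|q)\geq\rho(\{p\},E)+\rho(\{p,q'\},E)$, that is,
$$\pi\{V(q)<V_-\leq V(q')\}\geq\pi\{V(q)<V(q'),\ V_-\leq V(q')\leq V_+\}.$$
Average over $q'$ in a ball around $q$, and let the radius tend to zero. The left side tends to zero. The right side has lower limit at least $\frac12\pi\{V_-<V(q)<V_+\}$, because $V(q')>V(q)$ on half of the ball. So this last probability is zero. Letting $q$ range over a countable dense set shows that $V_-(p)=V_+(p)$ almost surely. Thus $V$ is almost surely continuous at each given $p$. It also follows from \eqref{eq:interior} that maximizing $V$ gives the correct value of $\rho(A,D)$ whenever $A$ meets $\Do$.

Now fix disjoint menus $A$ and $B$ in $\Delta$, and write $V_C=\max_CV$ for any menu $C$. We show that $s(A|B)=\pi\{V_A>V_B\}$. Take a dense sequence $(q_i)$ in $\Do\setminus B$, and put
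$$B_k=(1-1/k)B+(1/k)\{q_1,\dots,q_k\}.$$
For large $k$, this interior menu is disjoint from $A\cup B$. Almost surely, $V_{B_k}<1$ and $V_{B_k}\to V_B$. If $V_B<1$, then also $V_{B_k}>V_B$ for large $k$, since some $q_i$ is strictly better than all of $B$.

Let interior menus $A_j$ converge to $A$. Continuity gives
\begin{align*}
s(A|B\cup B_k)&\leq\liminf_js(A_j|B\cup B_k)=\liminf_j\pi\{V_{A_j}>V_{B\cup B_k}\}\\
&\leq\pi\{V_B<1,\ V_A\geq V_{B_k}\}.
\end{align*}
Letting $k\to\infty$ and using Continuity again, we get $s(A|B)\leq\pi\{V_A>V_B\}$.

For the reverse inequality, consider the set chosen from $A\cup B\cup B_k$. It meets $B_k$ with probability $\pi\{V_{B_k}\geq V_{A\cup B}\}$, whose upper limit is at most $\pi\{V_A\leq V_B<1\}$. By Strong Regularity, the probability that it meets $B$ but not $B_k$ is at most $s(B|B_k)=\pi\{V_B>V_{B_k}\}$, which tends to $\pi\{V_B=1\}$. In all remaining cases it lies in $A$, and by Regularity this has probability at most $s(A|B)$. Hence
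$$s(A|B)\geq1-\pi\{V_A\leq V_B<1\}-\pi\{V_B=1\}=\pi\{V_A>V_B\}.$$
So maximizing $V$ generates $\rho$.

It remains to check betweenness. The set $\{V<t\}$ is the increasing union of the convex sets $\{\ell_r<0\}$ over $r<t$, and its complement is the intersection of the convex sets $\{\ell_r\geq0\}$. Thus, for $z=\alpha p+(1-\alpha)q$ with $p\neq q$, the value $V(z)$ lies weakly between $V(p)$ and $V(q)$. The events $\{V(p)>V(z)\}$ and $\{V(z)>V(q)\}$ are therefore contained in $\{V(p)>V(q)\}$. All three have the same probability, by the argument in Step 1(d). Hence they coincide almost surely, and (ii) holds.\qed

\end{document}
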